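\documentclass[aps,twocolumn,pre]{revtex4-2}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage[capitalise]{cleveref}

\renewcommand{\vec}{\boldsymbol}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sfs}{\sigma_{\mathrm{FS}}}
\newcommand{\scm}{\sigma_{\mathrm{CM}}}
\newcommand{\senv}{\sigma_{\mathrm{env}}}
\DeclareMathOperator{\arcosh}{arcosh}

\begin{document}
\title{Recrossings sharpen waiting-time based entropy estimators in continuous space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a diffusing particle is detected only as it crosses certain manifolds, the time asymmetry of the transitions between crossings bounds its entropy production from below. Paths that return to the manifold they started from are their own time reverse for the observer and drop out of this bound. We show that their durations reveal additional dissipation. The overlap of forward and backward path weights is a completely monotone matrix function of the duration, even far from equilibrium. This constraint leads to an estimator that needs no further measurement, is never below the one recently found by Fritz and Seifert, and is strictly larger unless the data meet an explicit condition. The proof requires no discretization of space. For a uniformly driven ring with two detectors that do not resolve direction, the signal is time-reversible, so that every estimator based on time asymmetry vanishes. The new estimator yields the exact entropy production at every driving force. For a symmetrically observed Brownian vortex, it retains a finite fraction at strong driving.
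\end{abstract}

\maketitle

\section{Introduction}
Experiments on small driven systems rarely resolve every slow degree of freedom. Thermodynamic inference therefore looks for lower bounds on entropy production that hold whatever the hidden dynamics may be \cite{seif26}. An important family of such bounds compares the waiting time between two events with the one between their time-reversed partners. It was developed for events that fix the microscopic state \cite{vdm22,haru22,vdm23,meyb24} and later extended to blurred transitions in Markov networks \cite{erte24,haru24}. Fritz and Seifert \cite{frit26} have carried it over to Langevin dynamics in any dimension, for an observer who registers only the crossings of some manifolds. Their estimator is our point of departure.

Subsequent work has produced bounds from excursions through hidden states \cite{gu26,fius26} and from the asymmetry of correlation functions \cite{raux26,ma26,chen26}. These estimators all measure how much an observed or reconstructed process differs from its time reverse. They return zero if it is reversible, as it can be in a strongly driven system with symmetrically placed detectors. For the same reason, a path that returns to where it was last seen contributes nothing to the estimators of Refs.~\cite{frit26,gu26}.

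Time-symmetric data are nevertheless informative. In equilibrium, dwell-time distributions are completely monotone, i.e., mixtures of decaying exponentials \cite{keil79,kiji87}, so that a violation signals driving \cite{tu08}. Quantitative bounds have been obtained from moments of dwell times \cite{skin21}, from the precision of event counts \cite{piet24} and by optimizing over finite networks \cite{nitz23}. They presuppose a finite rate of events, whereas a diffusing particle crosses a manifold infinitely often.

Here, we show that complete monotonicity persists out of equilibrium for a different quantity, namely the overlap of the forward and backward path weights. The recrossings limit this overlap, and a small overlap costs entropy. The result is a single estimator that contains the bound of Ref.~\cite{frit26} and adds to it a contribution from the time-symmetric part of the same measurement.

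\Cref{sec:setup} specifies the dynamics and the observable. In \cref{sec:estimator}, we state and prove the bound, determine when the improvement is strict, and transfer it to Markov networks. \Cref{sec:examples} treats driven rings and the Brownian vortex analytically.

\section{Setup}
\label{sec:setup}
\subsection{Dynamics}
Let $\vec x^t$, $t\in\mathbb{R}$, be a stationary and ergodic overdamped Langevin process in $\mathbb{R}^d$ or on a torus. The force $\vec F$ and the positive definite diffusion matrix $\vec D$ are smooth functions of position, and $k_{\mathrm B}T=1$. The stationary density $\rho$ and the mean local velocity $\vec v$ satisfy
\begin{equation}
 \vec v=\vec D\,(\vec F-\nabla\ln\rho)\,,\qquad \nabla\cdot(\rho\vec v)=0\,.
\end{equation}
We assume that the entropy production rate
\begin{equation}
 \sigma=\langle\varsigma\rangle\,,\qquad \varsigma(\vec x)\equiv\vec v\cdot\vec D^{-1}\vec v\,,
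\end{equation}
is finite, where $\langle\cdot\rangle$ is the steady state average.

The total entropy produced along a trajectory is the Stratonovich integral
\begin{equation}
 S(t_1,t_2)=\int_{t_1}^{t_2}(\vec D^{-1}\vec v)\circ\dd\vec x^t\,.
\end{equation}
We need two of its standard properties. First, its It\^o form reads \cite{pigo17}
\begin{equation}
 \dd S=\varsigma(\vec x^t)\,\dd t+\sqrt{2\varsigma(\vec x^t)}\,\dd B^t\,,
 \label{eq:ito}
\end{equation}
with a standard Wiener process $B^t$. Second, any functional $\Phi$ of the trajectory $\Gamma$ in a finite time window obeys the fluctuation theorem \cite{seif05}
\begin{equation}
 \langle\Phi[\tilde\Gamma]\rangle=\langle\Phi[\Gamma]\,e^{-S[\Gamma]}\rangle\,,
 \label{eq:ft}
\end{equation}
where $\tilde\Gamma$ is the reversed trajectory and $S[\tilde\Gamma]=-S[\Gamma]$.

\subsection{Observables}
The measurement is that of Ref.~\cite{frit26}. A signal occurs whenever the particle is on $\Sigma$, a closed set made up of finitely many smooth $(d-1)$-dimensional manifolds. An event $I$ specifies the manifold and, if the detector resolves it, the direction of crossing. The reversed event is $\tilde I$, with $\tilde I=I$ for an unresolved direction. For a region $A$, the exit $A_+$ and the entry $A_-$ are reverses of each other.

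We call the piece of trajectory in a maximal time interval without signal an excursion $\omega$. It has a duration $t$ and produces the entropy $s$. Its initial label $I$ is the event with which it begins. Its final label $J$ is the event with which its reverse $\tilde\omega$ begins, so that $\omega$ ends with the event $\tilde J$. Each label can be read off from an arbitrarily short piece at the respective end. The number of such excursions per unit time and per unit duration is
\begin{equation}
 N_{IJ}(t)\equiv\nu_{I\to\tilde J}(t)\,,
\end{equation}
where $\nu_{I\to\tilde J}(t)$ is the transition frequency of Ref.~\cite{frit26}. In this notation, time reversal transposes the matrix $N(t)$.

The diagonal entries count the recrossings $I\to\tilde I$. Their total rate is infinite because of very short excursions. Since excursions do not overlap, however,
\begin{equation}
 \sum_{I,J}\int_0^\infty\dd t\;t\,N_{IJ}(t)=1\,.
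 \label{eq:norm}
\end{equation}
The rate of excursions longer than any $\epsilon>0$ is thus finite, and the diagonal can be sampled like every other entry.

\section{Entropy estimator}
\label{sec:estimator}
\subsection{Main result}
The bound of Fritz and Seifert is
\begin{equation}
 \sigma\geq\sfs\equiv\sum_{I,J}\int_0^\infty\dd t\,N_{IJ}(t)\ln\frac{N_{IJ}(t)}{N_{JI}(t)}\,.
 \label{eq:fs}
\end{equation}
To state ours, we form the arithmetic and geometric means
\begin{equation}
 \bar N_{IJ}\equiv\tfrac12(N_{IJ}+N_{JI})\,,\qquad G_{IJ}\equiv\sqrt{N_{IJ}N_{JI}}\,.
\end{equation}
A matrix function $H(t)$, $t>0$, is completely monotone (CM) if
\begin{equation}
 H(t)=\int_{[0,\infty)}e^{-\lambda t}\,\dd M(\lambda)\,,
 \label{eq:cm}
\end{equation}
where the measure $M$ takes values in the real symmetric positive semidefinite matrices. We call $H$ \emph{admissible} if it is CM and
\begin{equation}
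 0\leq H_{IJ}(t)\leq G_{IJ}(t)
 \label{eq:box}
\end{equation}
for all $I,J$ and almost all $t$. For $0<h\leq n$, let
\begin{equation}
 \cF(n,h)\equiv2\sqrt{n^2-h^2}\,\arcosh(n/h)\,,
 \label{eq:cost}
\end{equation}
with $\cF(0,0)=0$ and $\cF(n,0)=\infty$ for $n>0$, and put
\begin{equation}
 \cS[H]\equiv\sum_{I,J}\int_0^\infty\dd t\,\cF\big(\bar N_{IJ}(t),H_{IJ}(t)\big)\,.
\end{equation}
Our main result is
\begin{equation}
 \boxed{\ \sigma\;\geq\;\scm\equiv\min_{H\ \mathrm{admissible}}\cS[H]\;\geq\;\sfs\,.\ }
 \label{eq:main}
\end{equation}
The minimization is convex and involves only the measured frequencies. Without the condition \eqref{eq:cm}, its solution would be $H=G$, which gives $\cS[G]=\sfs$. Accordingly, we will find
\begin{equation}
\begin{aligned}
 \scm=\sfs\quad&\Longleftrightarrow\quad G\text{ is CM}\,,\\
 \scm=0\quad&\Longleftrightarrow\quad N\text{ is CM}\,.
\end{aligned}
\label{eq:iff}
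\end{equation}

Part of the gain is available in closed form. Let $r_I(t)\equiv\operatorname{ess\,inf}_{t'<t}N_{II}(t')$ be the running minimum of a recrossing frequency, and define the envelope
\begin{equation}
 E_{IJ}(t)\equiv\min\Big\{G_{IJ}(t),\,\inf_{a+b=t}\sqrt{r_I(2a)\,r_J(2b)}\Big\}\,,
 \label{eq:env}
\end{equation}
with $a,b>0$. Then
\begin{equation}
\begin{aligned}
 \scm&\geq\senv\equiv\cS[E]\\
 &\geq\sfs+2\sum_{I,J}\int_0^\infty\dd t\,\bar N_{IJ}(t)\ln\frac{G_{IJ}(t)}{E_{IJ}(t)}\,.
\end{aligned}
\label{eq:closed}
\end{equation}
The added integrand is nonnegative. It is positive, for instance, wherever transitions between two regions are more frequent in both directions than returns of equal duration to either region.

The proof rests on two properties of excursions, which we establish first.

\subsection{Two properties of excursions}
For a functional $\phi$ of an excursion, let $\nu[\phi]$ be the mean of the sum of $\phi(\omega)$ over all excursions that start in a unit time interval. This defines a measure $\nu$, and $N$ describes its marginal for the labels and the duration.

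By ergodicity, and because $\Sigma$ has zero volume, the time $0$ almost surely lies in an excursion $\omega_0$ with a finite time span $(-a,b)$. Stationarity gives
\begin{equation}
 \langle\Phi(\omega_0,a)\rangle=\nu\Big[\int_0^t\dd a\,\Phi(\omega,a)\Big]
 \label{eq:palm}
\end{equation}
for every nonnegative or integrable $\Phi$ \cite{pitm87}. This identity lets us study excursions from a point in their interior. The particle is then never started on an absorbing boundary, and no discretization is needed.

\subsubsection{The overlap is completely monotone}
Cut $\omega_0$ at time $0$ into its future $\omega_+$ and its reversed past $\omega_-$. Both lead from $\vec x^0$ to $\Sigma$, where they carry the labels $J$ and $I$, respectively, and
\begin{equation}
 s=S[\omega_+]-S[\omega_-]\,.
 \label{eq:ssplit}
\end{equation}
Given $\vec x^0=\vec x$, the two halves are independent. Let $P_{\vec x}$ be the law of the process started at $\vec x$ and stopped at the time $\tau$ at which it first hits $\Sigma$. This is the law of $\omega_+$. By \cref{eq:ft}, the reversed process has the density $e^{-S}$ relative to the forward one on each finite time interval. Since $\tau$ is finite for both processes, optional stopping shows that $\omega_-$ has the law $e^{-S}P_{\vec x}$. With $K_{\vec x}\equiv e^{-S/2}P_{\vec x}$ and \cref{eq:ssplit}, we obtain
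\begin{multline}
 \big\langle e^{-s/2}\,\Phi(\omega_-,\omega_+)\big\rangle\\
 =\int\dd\vec x\,\rho(\vec x)\iint K_{\vec x}(\dd\omega_-)K_{\vec x}(\dd\omega_+)\,\Phi(\omega_-,\omega_+)\,.
 \label{eq:square}
\end{multline}
Past and future now have the same weight.

Exchanging them reverses $\omega_0$. Hence, inserting $\Phi=\phi(\omega_0)/t$ and using \cref{eq:palm}, we see that
\begin{equation}
 \mu\equiv e^{-s/2}\,\nu
\end{equation}
is invariant under time reversal. The forward and backward excursion measures are $e^{\pm s/2}\mu$, so $\mu$ is their geometric mean. We call its marginal for the labels and the duration the overlap, $H^*_{IJ}(\dd t)$.

Next, consider the scalar product $(g,h)\equiv\int\dd\vec x\,\rho\,g\,h$ and the semigroup
\begin{equation}
 (T_th)(\vec x)\equiv\big\langle e^{-S(0,t)/2}\,h(\vec x^t)\,\one_{\tau>t}\,\big|\,\vec x^0=\vec x\big\rangle\,.
\end{equation}
The event that $\Sigma$ is avoided during $[0,t]$ is invariant under time reversal. \Cref{eq:ft} therefore implies $(g,T_th)=(h,T_tg)$. This is the known self-adjointness of the tilted dynamics at the symmetry point of the fluctuation theorem \cite{kurc98,lebo99}, here with absorption. Moreover,
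\begin{equation}
 (g,T_th)^2\leq\langle g(\vec x^0)^2\rangle\,\langle e^{-S}h(\vec x^t)^2\rangle=(g,g)(h,h)\,.
\end{equation}
As $t\to0$, $T_th\to h$ for bounded continuous $h$, and by density for all square-integrable $h$. The spectral theorem thus gives $T_t=\int_{[0,\infty)}e^{-\lambda t}\dd\Pi_\lambda$ with orthogonal projections $\Pi_\lambda$.

Let $h_I(\vec x)$ be the total $K_{\vec x}$-weight of the paths that end with the label $I$. Since $P_{\vec x}$ and $e^{-S}P_{\vec x}$ are both normalized, $0\leq h_I\leq1$. By the Markov property, $T_uh_I$ is the weight of those among these paths that last longer than $u$. We now take for $\Phi$ in \cref{eq:square} the indicator that the labels are $I,J$ and that $a>u$. \Cref{eq:palm} yields
\begin{equation}
 \int_u^\infty(t-u)\,H^*_{IJ}(\dd t)=(T_uh_I,h_J)\,.
\end{equation}
Two derivatives with respect to $u$ show that the overlap has the density
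\begin{equation}
 H^*_{IJ}(t)=\int_{[0,\infty)}\lambda^2e^{-\lambda t}\,\dd(\Pi_\lambda h_I,h_J)\,.
 \label{eq:spectral}
\end{equation}
The increments of $(\Pi_\lambda h_I,h_J)$ are Gram matrices. Hence $H^*$ is CM, however strong the driving. As $\nu=e^{s/2}\mu$, the existence of the densities $N_{IJ}(t)$ follows as well.

\subsubsection{Excursions account for all of the entropy production}
We claim that
\begin{equation}
 \sigma=\mu\big[s\sinh(s/2)\big]\,.
 \label{eq:sumrule}
\end{equation}
Care is needed because $|s|$ is in general not summable over the short excursions. We therefore keep only those with $t>\epsilon$ and control the remainder.

If $s(a)$ is the entropy that such an excursion has produced by the age $a$, then
\begin{multline}
 \epsilon s=\int_0^{t-\epsilon}\dd a\,[s(a+\epsilon)-s(a)]\\
 +\int_0^\epsilon\dd a\,s(a)+\int_{t-\epsilon}^t\dd a\,[s-s(a)]\,.
\end{multline}
Applying \cref{eq:palm} to each term and using $\langle S(0,\epsilon)\rangle=\epsilon\sigma$, we get
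\begin{equation}
 \epsilon\,\nu[s\,\one_{t>\epsilon}]=\epsilon\sigma-\langle\Phi_1\rangle+\langle\Phi_2\rangle\,,
 \label{eq:remainder}
\end{equation}
with
\begin{equation}
\begin{aligned}
 \Phi_1&=S(0,\epsilon)\,\one_{b\leq\epsilon}\,,\\
 \Phi_2&=\big[S(-a,0)\one_{a<\epsilon}+S(0,b)\one_{b<\epsilon}\big]\one_{a+b>\epsilon}\,.
\end{aligned}
\end{equation}
Let $R$ be the maximum of $|S(t_1,t_2)|$ over subintervals of $[-\epsilon,\epsilon]$, and let $\chi$ be the indicator that $\Sigma$ is visited during $[-\epsilon,\epsilon]$. All terms above are absolutely integrable because $\langle R\rangle<\infty$. We have $|\Phi_{1,2}|\leq2R\chi$, and $\langle\chi\rangle\to0$ for $\epsilon\to0$ because $a,b>0$ almost surely.

The functional $\Phi_1$ depends only on the window $[0,\epsilon]$, and $\Phi_2$ only on $[-\epsilon,\epsilon]$. Each changes sign when its window is reversed. For such a $\Phi$, applying \cref{eq:ft} to $\Phi/(1+e^{-S})$ gives $\langle\Phi/(1+e^{S})\rangle=0$, where $S$ belongs to the window. Equivalently, $\langle\Phi\rangle=\langle\Phi\tanh(S/2)\rangle$, so that
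\begin{equation}
 |\langle\Phi_{1,2}\rangle|\leq2\,\langle\chi\min(R,R^2)\rangle\,.
\end{equation}
Fix a level $\varsigma_0$ and split \cref{eq:ito} into three parts: the increments at times with $\varsigma\leq\varsigma_0$, the remaining drift, and the remaining noise. The corresponding maxima satisfy $R\leq R_1+R_2+R_3$, whence
\begin{equation}
 \min(R,R^2)\leq9\,(R_1^2+R_2+R_3^2)\,.
\end{equation}
The first part has bounded coefficients, so $\langle R_1^4\rangle=O(\epsilon^2)$ and $\langle\chi R_1^2\rangle\leq\sqrt{\langle\chi\rangle\langle R_1^4\rangle}=o(\epsilon)$. With $\eta\equiv\langle\varsigma\one_{\varsigma>\varsigma_0}\rangle$, we have $\langle R_2\rangle=2\epsilon\eta$ and, by Doob's inequality, $\langle R_3^2\rangle\leq64\epsilon\eta$. Since $\eta\to0$ for $\varsigma_0\to\infty$, it follows that $\langle\Phi_{1,2}\rangle=o(\epsilon)$.

\Cref{eq:remainder} now shows that $\nu[s\one_{t>\epsilon}]\to\sigma$. By the reversal symmetry of $\mu$,
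\begin{equation}
 \nu[s\one_{t>\epsilon}]=\mu[se^{s/2}\one_{t>\epsilon}]=\mu[s\sinh(s/2)\one_{t>\epsilon}]\,.
\end{equation}
The last integrand is nonnegative, and monotone convergence proves \cref{eq:sumrule}.

\subsection{Proving the bound}
\label{sec:proof}
Write $\cF(n,h)=h\,\varphi(n/h)$, where $\varphi(\cosh u)=2u\sinh u$. The derivative $\varphi'=2(1+u\coth u)$ is positive and increases with $u>0$, so $\varphi$ is increasing and convex. Consequently, $\cF$ is jointly convex and homogeneous of degree one, which implies
\begin{equation}
 \int\dd t\,\cF(n,h)\geq\cF\Big(\int\dd t\,n,\int\dd t\,h\Big)
 \label{eq:subadd}
\end{equation}
on any interval. It decreases strictly with $h$, since
\begin{equation}
 -\partial_h\cF=2\Big(\cosh u+\frac{u}{\sinh u}\Big)\geq\frac{2n}{h}\,.
 \label{eq:slope}
\end{equation}
Direct substitution gives
\begin{equation}
 \cF(\bar N_{IJ},G_{IJ})=\tfrac12(N_{IJ}-N_{JI})\ln(N_{IJ}/N_{JI})
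\end{equation}
and hence $\cS[G]=\sfs$.

Let $\langle\cdot\rangle_\mu$ denote the average under $\mu$ conditioned on $I$, $J$ and $t$. Because the forward and backward measures are $e^{\pm s/2}\mu$,
\begin{equation}
 N_{IJ}=H^*_{IJ}\langle e^{s/2}\rangle_\mu\,,\qquad N_{JI}=H^*_{IJ}\langle e^{-s/2}\rangle_\mu\,.
 \label{eq:NH}
\end{equation}
The Cauchy--Schwarz inequality yields $H^*_{IJ}\leq G_{IJ}$. Together with \cref{eq:spectral}, this shows that the true overlap is admissible. Further, $\bar N_{IJ}=H^*_{IJ}\langle\cosh(s/2)\rangle_\mu$. From \cref{eq:sumrule} and Jensen's inequality, we conclude
\begin{equation}
\begin{aligned}
 \sigma&=\sum_{I,J}\int_0^\infty\dd t\,H^*_{IJ}\,\big\langle\varphi(\cosh(s/2))\big\rangle_\mu\\
 &\geq\sum_{I,J}\int_0^\infty\dd t\,H^*_{IJ}\,\varphi\big(\bar N_{IJ}/H^*_{IJ}\big)=\cS[H^*]\,.
\end{aligned}
\label{eq:jensen}
\end{equation}
This step is saturated if $I$, $J$ and $t$ determine $|s|$. Two-point distributions of this kind also saturate the uncertainty relation of Ref.~\cite{timp19}.

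Since $H^*$ is admissible, $\sigma\geq\scm$. Since $\cF$ decreases with $h$, \cref{eq:box} gives $\scm\geq\cS[G]$. This proves \cref{eq:main}, with the minimum read as an infimum until we show in \cref{sec:bins} that it is attained.

For the closed form, let $H$ be admissible. Its diagonal entries do not increase with time, so $H_{II}\leq r_I$. The Cauchy--Schwarz inequality applied to \cref{eq:cm} gives
\begin{equation}
 H_{IJ}(a+b)^2\leq H_{II}(2a)\,H_{JJ}(2b)\,.
\end{equation}
Thus $H_{IJ}\leq E_{IJ}$ and $\cS[H]\geq\cS[E]$. Integrating \cref{eq:slope} from $E_{IJ}$ to $G_{IJ}$ completes the proof of \cref{eq:closed}.

\subsection{Finite histograms}
\label{sec:bins}
The bound survives binning and the omission of short and long excursions. Let $N^k$ be the average of $N(t)$ over $k\Delta<t\leq(k+1)\Delta$, for $k=1,\dots,2p+2$. Define
\begin{equation}
 \sigma_{\Delta,p}\equiv\min\;\Delta\sum_{k,I,J}\cF(\bar N^k_{IJ},H^k_{IJ})\,.
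 \label{eq:binned}
\end{equation}
The minimum runs over real symmetric matrices $H^k$ with $0\leq H^k_{IJ}\leq(N^k_{IJ}N^k_{JI})^{1/2}$ for which the block matrices
\begin{equation}
 \big(H^{i+j+2}\big)_{i,j=0}^p\,,\qquad\big(H^{i+j+1}-H^{i+j+2}\big)_{i,j=0}^p
 \label{eq:lmi}
\end{equation}
are positive semidefinite. This is a convex program in finitely many variables. We show that
\begin{equation}
 \sigma_{\Delta,p}\leq\scm\,,\qquad\lim_{\Delta\to0,\ p\Delta\to\infty}\sigma_{\Delta,p}=\scm\,.
 \label{eq:conv}
\end{equation}

By the solution of the matrix Hausdorff moment problem \cite{dett02}, the condition on \cref{eq:lmi} holds if and only if $H^k=\int_{[0,1]}z^{k-1}\dd M'(z)$ for a finite positive semidefinite measure $M'$. The bin averages of an admissible $H$ have this form with $z=e^{-\lambda\Delta}$, and they obey the entrywise constraint by the Cauchy--Schwarz inequality. The first claim then follows from \cref{eq:subadd}.

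For the second, take any sequence with $\Delta\to0$ and $p\Delta\to\infty$. Discarding the mass of $M'$ at $z=0$, we obtain from each minimizer a CM function $H^{(\Delta)}$ with the bin averages $H^k$ for $k\geq2$. For fixed $t$, the bins inside $[t/4,t]$ eventually have a total length of at least $t/2$. Monotonicity and \cref{eq:norm} then give $H^{(\Delta)}_{II}(t)\leq8/t^2$. CM functions are analytic for $\operatorname{Re}t>0$ and satisfy $|H_{IJ}(t)|^2\leq H_{II}(\operatorname{Re}t)H_{JJ}(\operatorname{Re}t)$. By Montel's theorem, a subsequence converges locally uniformly, along with all derivatives, to some $H$. Bernstein's theorem, applied to the quadratic forms of $H$, shows that $H$ is CM. The histograms converge to $N$ almost everywhere, so $H$ is admissible. As $\cF$ is nonnegative and lower semicontinuous, Fatou's lemma gives
\begin{equation}
 \scm\leq\cS[H]\leq\liminf\sigma_{\Delta,p}\leq\scm
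\end{equation}
along the subsequence. This proves \cref{eq:conv} and shows that the minimum in \cref{eq:main} is attained.

\subsection{When the improvement is strict}
Because $\cF$ decreases strictly with $h$, a minimizer satisfies $\cS[H]=\cS[G]$ only if $H=G$, and $\cS[H]=0$ only if $H=\bar N=G=N$. The converse statements are immediate, which proves \cref{eq:iff}.

For $G$ to be CM is a severe restriction once the asymmetry $N_{IJ}/N_{JI}$ depends on time. Suppose that the four entries of $N$ belonging to two labels $I\neq J$ decay as
\begin{equation}
 N(t)=\sum_{j=1}^{l}C^je^{-\lambda_jt}+o(e^{-\Lambda t})\,,\quad\Lambda\equiv2\lambda_2-\lambda_1\,,
\end{equation}
where $\lambda_1<\lambda_2<\dots<\lambda_l<\Lambda$ and $C^1$ has positive entries. In particular, no mode happens to have the rate $\Lambda$. Suppose also that the second mode affects the asymmetry, i.e., that
\begin{equation}
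 c\equiv C^2_{IJ}/C^1_{IJ}-C^2_{JI}/C^1_{JI}\neq0\,.
\end{equation}
Then $\scm>\sfs$. Indeed, expanding the square root shows that $G_{IJ}$ contains, besides the rates $\lambda_j$, the term $-\tfrac18c^2(C^1_{IJ}C^1_{JI})^{1/2}e^{-\Lambda t}$. If $G$ were CM, then removing one exponential after another from $G_{II}=N_{II}$ would show that, within $[0,\Lambda]$, the positive measure $M_{II}$ is concentrated on the $\lambda_j$. By positive semidefiniteness, so would be $M_{IJ}$, and the term with the rate $\Lambda$ could not occur.

\subsection{Markov networks}
The argument in \cref{sec:proof} also applies to a finite irreducible network with rates $k_{ij}$ and stationary probabilities $p_i$, where $k_{ij}>0$ implies $k_{ji}>0$. Let the observed transitions be grouped into even or odd classes as in Ref.~\cite{erte24}. Let $\omega$ run from one observed transition to the next, including both. Then $s=\ln[\nu(\omega)/\nu(\tilde\omega)]$ is the sum of $\ln(p_ik_{ij}/p_jk_{ji})$ over its jumps. Summing $\sqrt{\nu(\omega)\nu(\tilde\omega)}$ over paths gives
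\begin{equation}
\begin{aligned}
 H^*_{IJ}(t)&=\vec b_I\cdot e^{t\vec W}\vec b_J\,,\\
 (\vec b_I)_j&=\sum_{i:\,(i\to j)\in I}\sqrt{p_ik_{ij}k_{ji}}\,.
\end{aligned}
\end{equation}
Here, $W_{ij}=\sqrt{k_{ij}k_{ji}}$ on unobserved links, $W_{ij}=0$ on observed ones, and $W_{ii}=-\sum_jk_{ij}$. This symmetric matrix is negative semidefinite, because $2\sqrt{k_{ij}k_{ji}}\,g_ig_j\leq k_{ij}g_i^2+k_{ji}g_j^2$. Thus, $H^*$ is CM. Each jump belongs to at most two segments $\omega$, so \cref{eq:sumrule} is replaced by $\mu[s\sinh(s/2)]\leq2\sigma$. We obtain $\sigma\geq\scm/2$, which sharpens the bound $\sigma\geq\sfs/2$ of Ref.~\cite{erte24}.

Alternatively, let the labels be visible states and let $\omega$ be an excursion through the hidden states. The same expression for $H^*$ holds, with $\vec W$ restricted to the hidden states, and no jump is counted twice. Hence $\sigma\geq\sigma_{\mathrm{vis}}+\scm$, where $\sigma_{\mathrm{vis}}$ is the entropy production on the links between visible states. With $\sfs$ in place of $\scm$, this is the excursion-resolved bound of Ref.~\cite{gu26}, which is therefore improved as well.

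\section{Analytical demonstration}
\label{sec:examples}
We consider three scenarios in which $\sfs=0$.

\subsection{One detector on an arbitrary ring}
Take a ring with arbitrary smooth force and diffusion coefficient and with affinity $\mathcal A=\oint F\,\dd x$. A point detector does not resolve the direction of crossing. We show that $\scm>0$ whenever $\mathcal A\neq0$.

Choose a coordinate $x\in[0,\ell]$ in which $D=1$ and the detector sits at both ends. Then $T_t=e^{-t\mathcal L}$, where $\mathcal L=-\rho^{-1}\partial_x\rho\,\partial_x+v^2/4$ has absorbing boundary conditions. Its eigenvalues $\lambda_n$ are simple. Its eigenfunctions are $\psi_n/\sqrt\rho$, where the $\psi_n$ are the normalized Dirichlet eigenfunctions of a regular Schr\"odinger operator. The weight $h$ for ending at a given end solves $\mathcal Lh=0$, with the value one at that end and zero at the other. Integration by parts shows that $\lambda_n(h,\psi_n/\sqrt\rho)$ equals
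\begin{equation}
 \alpha_n=\sqrt{\rho(0)}\,\psi_n'(0)\quad\text{or}\quad\beta_n=-\sqrt{\rho(\ell)}\,\psi_n'(\ell)
 \label{eq:ab}
\end{equation}
for the left or the right end. An excursion has $s=\pm\mathcal A$ if it winds around the ring and $s=0$ otherwise. \Cref{eq:spectral,eq:NH} thus give
\begin{equation}
 N(t)=\sum_{n\geq1}\big[\alpha_n^2+\beta_n^2+2\alpha_n\beta_n\cosh(\mathcal A/2)\big]e^{-\lambda_nt}\,.
\end{equation}
We have $\rho(0)=\rho(\ell)$ and $\psi_n'(\ell)/\psi_n'(0)=(-1)^n+O(1/n)$ \cite{posc87}. For $\mathcal A\neq0$, the coefficients with large even $n$ are therefore negative. By the uniqueness of Laplace transforms, $N$ is not CM, and \cref{eq:iff} yields $\scm>0$.

\subsection{Exact inference on a uniformly driven ring}
Now let a constant force $f=2m>0$ act on the ring. In units with $D=1$ and circumference $2\pi$, we have $\sigma=f^2$. Two detectors $A$ and $B$ at $x=0$ and $x=\pi$ do not resolve direction. The reflection $x\to-x$ fixes both and maps the process to its time reverse. The entire signal is therefore reversible, including all of its multi-time statistics. Nevertheless,
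\begin{equation}
 \scm=\sigma\qquad\text{for every }f\,.
 \label{eq:exact}
\end{equation}
The estimator makes no use of the fact that the system is a ring.

Applying \cref{eq:ab} to the two arcs, we find
\begin{equation}
\begin{aligned}
 N_{AA}=N_{BB}&=\frac2{\pi^2}\sum_{n\geq1}n^2e^{-(n^2+m^2)t}\,,\\
 H^*_{AB}&=\frac2{\pi^2}\sum_{n\geq1}(-1)^{n+1}n^2e^{-(n^2+m^2)t}\,,\\
 N_{AB}=N_{BA}&=\cosh(\pi m)\,H^*_{AB}\,.
\end{aligned}
\label{eq:ringN}
\end{equation}
Poisson summation gives, for $t\to0$,
\begin{equation}
 e^{m^2t}N_{AA}\sim t^{-3/2}\,,\qquad e^{m^2t}H^*_{AB}\sim t^{-5/2}e^{-\pi^2/4t}\,,
 \label{eq:short}
\end{equation}
up to constants that do not depend on $m$. The Laplace transform of the overlap is
\begin{equation}
 \int_0^\infty\dd t\,e^{-zt}H^*_{AB}=\frac{\sqrt{m^2+z}}{\pi\sinh(\pi\sqrt{m^2+z})}\,.
 \label{eq:laplace}
\end{equation}

The key step is that no admissible $H$ has a larger integrated entry $H_{AB}$ than the true overlap,
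\begin{equation}
 \int_0^\infty\dd t\,H_{AB}\leq\frac{m}{\pi\sinh\pi m}\,.
 \label{eq:extremal}
\end{equation}
Given this inequality, we drop the diagonal terms of $\cS[H]$ and use \cref{eq:subadd} to obtain
\begin{equation}
 \cS[H]\geq2\,\cF\Big(\frac{m\cosh\pi m}{\pi\sinh\pi m},\frac{m}{\pi\sinh\pi m}\Big)=4m^2=\sigma\,,
\end{equation}
which together with \cref{eq:main} is \cref{eq:exact}.

To prove \cref{eq:extremal}, we adapt the link between Gaussian short-time bounds and the finite speed of waves \cite{siko04}. Let $M$ represent $H$. Since $H_{AA},H_{BB}\leq N_{AA}$, it is supported on $\lambda=k^2+m^2$ with $k\geq1$. There, the function
\begin{equation}
\begin{aligned}
 w(k)&\equiv\frac1{k^2-1/4}-\frac1{k^2+m^2}\\
 &=\int_0^\infty\dd t\,\big[e^{(m^2+1/4)t}-1\big]e^{-\lambda t}
\end{aligned}
\end{equation}
is the Laplace transform of a positive weight. Using $|M_{AB}|\leq(M_{AA}+M_{BB})/2$ and \cref{eq:box}, we get
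\begin{equation}
\begin{aligned}
 \int w\,\dd|M_{AB}|&\leq\int_0^\infty\dd t\,\big[e^{(m^2+1/4)t}-1\big]N_{AA}\\
 &=\frac2{\pi^2}\sum_{n\geq1}n^2w(n)=\frac m\pi\coth\pi m\,.
\end{aligned}
\label{eq:wbound}
\end{equation}
The same number bounds the modulus of the continuous function $U(y)\equiv\int w(k)\cos(ky)\,\dd M_{AB}$.

Put $q(t)\equiv e^{m^2t}H_{AB}(t)=\int e^{-k^2t}\dd M_{AB}$ and $q_z\equiv\int_0^\infty\dd t\,e^{-zt}q(t)$ for $z>-1$. From $0\leq H_{AB}\leq N_{AB}$ and \cref{eq:short}, it follows for $t\to0$ that
\begin{equation}
\begin{aligned}
 \int\frac{e^{-k^2t}}{k^2+z}\,\dd M_{AB}&=e^{zt}\int_t^\infty\dd t'\,e^{-zt'}q(t')\\
 &=e^{zt}q_z+O\big(t^{-3/2}e^{-\pi^2/4t}\big)\,.
\end{aligned}
\end{equation}
We use this for $z=-1/4$ and $z=m^2$, together with the identity $\int_0^\infty\dd y\,e^{-y^2/4t}\cos(ky)=\sqrt{\pi t}\,e^{-k^2t}$, which holds for complex $k$. For the function
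\begin{equation}
 Z(y)\equiv U(y)-q_{-1/4}\cos(y/2)+q_{m^2}\cosh(my)\,,
\end{equation}
the terms $e^{zt}q_z$ cancel and leave
\begin{equation}
 \int_0^\infty\dd y\,e^{-y^2/4t}Z(y)=O\big(t^{-1}e^{-\pi^2/4t}\big)\,.
\end{equation}
Hence, for every $y_0<\pi$, the entire function $\xi\mapsto\int_0^{y_0}\dd y\,e^{\xi(y_0^2-y^2)}Z(y)$ is bounded on the positive real axis. It is of exponential type and is clearly bounded for $\operatorname{Re}\xi\leq0$. By the Phragm\'en--Lindel\"of principle it is bounded everywhere, thus constant, and its limit for $\xi\to-\infty$ is zero. Therefore $Z$ vanishes on $[0,y_0]$ and, by continuity, at $y=\pi$. Since $\cos(\pi/2)=0$,
\begin{equation}
 \int_0^\infty\dd t\,H_{AB}=q_{m^2}=-\frac{U(\pi)}{\cosh\pi m}\,,
\end{equation}
and \cref{eq:wbound} gives \cref{eq:extremal}.

Far from equilibrium, the closed form \eqref{eq:closed} alone captures much of the dissipation. Transitions from $A$ to $B$ occur at a rate close to $m/\pi$. By \cref{eq:laplace}, the Laplace transform of their scaled duration $mt$ tends to $e^{-\pi z/2}$, so $mt$ concentrates at $\pi/2$. For these durations, \cref{eq:ringN,eq:short} give $\ln(N_{AB}/N_{AA})=\pi m/2+o(m)$. With $E_{AB}\leq N_{AA}$, we arrive at
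\begin{equation}
 \liminf_{f\to\infty}\senv/\sigma\geq1/2\,.
\end{equation}

\subsection{Brownian vortex}
The example of Ref.~\cite{frit26} is a particle in the potential $\kappa(x^2+y^2)/2$ that is driven by the force $\gamma(y,-x)$, with a constant scalar $D$ and $\sigma=2D\gamma^2/\kappa$. It is observed in two disjoint closed discs $A$ and $B$ of equal radius. We place their centers at opposite points on the $x$-axis, which is the zero-offset configuration for which the estimator of Ref.~\cite{frit26} vanishes. In fact, the reflection $y\to-y$ shows that the whole signal is reversible. In contrast,
\begin{equation}
 \liminf_{\gamma\to\infty}\senv/\sigma>0\,.
 \label{eq:vortex}
\end{equation}

To see this, let the labels $A$ and $B$ stand for the exits from the discs. In a frame that rotates with angular velocity $D\gamma$, the motion is an equilibrium Ornstein--Uhlenbeck process whose law does not depend on $\gamma$. Seen from the origin, each disc subtends an angle $\theta_0<\pi$. Fix $\theta_0<\theta_1<\theta_2<\theta_3=\pi$ and set $t_i=\theta_i/D\gamma$. Below, the $c_i$ are positive constants independent of $\gamma$, and $\gamma$ is large.

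A disc rotated by an angle in $[\theta_1,\theta_2]$ keeps a positive distance from its original position. A return with a duration in $[t_1,t_2]$ thus requires a displacement of order one in the rotating frame within a time of order $1/\gamma$. \Cref{eq:palm} and the Gaussian tail of the maximal displacement during $[-t_2,t_2]$ give
\begin{equation}
 t_1\int_{t_1}^{t_2}\dd t\,N_{AA}\leq c_1e^{-c_2\gamma}\,,
\end{equation}
and likewise for $B$. Hence $E_{AB}(t)\leq\sqrt{r_A(t)r_B(t)}\leq c_3\gamma^2e^{-c_2\gamma}$ for all $t\geq t_2$.

Next, consider circles around the origin that cut both discs close to their outermost points. Their arcs from $A$ to $B$ subtend angles in $(\theta_2,\pi)$ and fill a set of positive probability. If $\vec x^0$ lies in the interior of this set, then $\omega_0$ leads from $A$ to $B$ in a time between $t_2$ and $t_3$, with a probability that tends to one for $\gamma\to\infty$. By \cref{eq:palm}, $\int_{t_2}^{t_3}\dd t\,N_{AB}\geq c_4\gamma$. \Cref{eq:slope} implies $\cF(n,h)\geq2n\ln(n/h)$, so \cref{eq:subadd} on $[t_2,t_3]$ yields $\senv\geq c_5\gamma^2$. This proves \cref{eq:vortex}.

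\section{Conclusion}
We have strengthened the waiting-time based bound for continuous systems without asking more of the detector. The additional information lies in the recrossings and in the shape of the transition frequencies, both of which restrict the overlap between forward and backward paths. The resulting estimator never falls below that of Ref.~\cite{frit26}, and \cref{eq:iff} states precisely when it is larger. It can be evaluated from a finite histogram and has a weaker version in closed form. The uniformly driven ring shows that the gain can be the entire entropy production, and that no estimator can do better on those data.

We do not claim that $\scm$ is optimal for all data. It ignores correlations between successive excursions, so bounds that use them may be larger in other systems. Moreover, exactness on the ring relies on both tails of the measured frequencies, and \cref{eq:conv} comes without a rate of convergence. The effects of finite statistics and of missed crossings remain to be studied.

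Finally, \cref{eq:square} requires variables that are even under time reversal. Whether a comparable constraint exists for underdamped dynamics is open.

\end{document}
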